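\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The sharp gradient blow-up rate]{A short proof of the sharp gradient
blow-up rate for diffusive Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a time-increasing classical solution of the Dirichlet problem for
$$u_t-\Delta u=|\nabla u|^p+h(x)\quad\text{in }\Omega\times(0,T),$$
whose gradient blows up at time $T$. Attouchi and Souplet proved that
$$C_1(T-t)^{-1/(p-2)}\le\|\nabla u(t)\|_\infty\le C_2(T-t)^{-1/(p-2)}
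\quad\text{as }t\to T$$
when $\Omega$ is convex and $2<p<3$, or when $\Omega$ is a ball or an annulus
and $2<p\le3$. We give a short proof, in which every estimate comes from the
maximum principle. It applies to all $p>2$ and all smooth bounded domains.

There are two steps. The first is the pointwise bound
$$|\nabla u|\le\bigl((p-2)u\bigr)^{-1/(p-2)}+M.$$
The second is a comparison, on a sequence of shrinking boundary strips, of $u_t$
with the difference between $u$ and a one-dimensional supersolution.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Background}
This note concerns the problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
u_t-\Delta u&=|\nabla u|^p+h(x) &&\text{in }\Omega\times(0,T),\\
u&=0 &&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)&=u_0 &&\text{in }\Omega.
\end{aligned}
\right.
\end{equation}
The equation describes value functions in stochastic control \cite{BD} and is a
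deterministic relative of the growth model of \cite{KPZ}. Our standing
hypotheses are those of \cite{AS}: $\Omega$ is a bounded domain of $\R^n$,
$n\ge1$, of class $C^{2+\rho}$ for some $\rho>0$, and
\begin{equation}\label{hyp}
p>2,\qquad h,u_0\in C^1(\overline\Omega),\qquad h,u_0\ge0,\qquad
u_0=0\ \text{ on }\partial\Omega.
\end{equation}
Let $u$ be the maximal classical solution and $T$ its existence time. If $T$ is
finite, then $u$ stays bounded while $\|\nabla u(t)\|_\infty\to\infty$ as
$t\to T$. This is called gradient blow-up (GBU). We refer to
\cite[Sections 35 and 40]{QS} for the local theory and for a survey.

\subsection{Known results on the GBU rate}
Every GBU solution satisfies
$\|\nabla u(t)\|_\infty\ge C(T-t)^{-1/(p-2)}$ near $T$. This goes back to Conner
and Grant \cite{CG} for $n=1$, and to Guo and Hu \cite{GH} and Porretta and
Souplet \cite{PS} in general. The reverse inequality can fail \cite{PS}, and the
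rates that occur for $n=1$ were classified by Mizoguchi and Souplet \cite{MS}.

For time-increasing solutions, the reverse inequality was obtained in
one-dimensional and radial situations in \cite{GH,QS,ZL}. Solutions without
symmetry were first treated by Attouchi and Souplet \cite[Theorem~1.1]{AS}, who
assumed that
\begin{equation}\label{hypAS}
\begin{gathered}
\text{$p<3$ and $\Omega$ is convex, or}\\
\text{$p\le3$ and $\Omega$ is a ball or an annulus.}
\end{gathered}
\end{equation}
In other domains with $p\le3$ they reached every exponent larger than $1/(p-2)$
\cite[Theorem~1.2]{AS}, and they left the case $p>3$ open
\cite[Remark~1.3(a)]{AS}. We know of no other proof of their theorem.

The geometric conditions in \eqref{hypAS} are needed in \cite{AS} for the
estimate
\begin{equation}\label{gradAS}
|\nabla u|\le\bigl((p-1)d\bigr)^{-1/(p-1)}(1+Cd^\alpha),
\qquad d=\dist(\cdot,\partial\Omega),\quad\alpha>0,
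\end{equation}
which sharpens a consequence of the half-space Liouville theorem of \cite{FPS}.
Similar conditions appear in the work of Lasry and Lions \cite{LL} on the
stationary problem with state constraints. For that problem they were recently
removed by Nikitin \cite{Ni}, by control-theoretic methods.

\subsection{The GBU rate in arbitrary domains}
We prove \cite[Theorem~1.1]{AS} by an argument that makes no use of
\eqref{hypAS}.

\begin{theorem}\label{main}
Assume \eqref{hyp}, $T<\infty$ and
\begin{equation}\label{mono}
u_t\ge0\quad\text{in }\Omega\times(0,T).
\end{equation}
Then, for some constants $C_1,C_2>0$,
\begin{equation}\label{rate}
C_1(T-t)^{-\frac1{p-2}}\le\|\nabla u(t)\|_\infty\le C_2(T-t)^{-\frac1{p-2}},
\qquad 0<t<T.
\end{equation}
If $u_0\equiv0$, the lower bound is asserted on each interval $[\tau,T)$ with
$\tau>0$, and $C_1$ depends on $\tau$.
\end{theorem}

\begin{remark}
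(a) The proviso about $u_0\equiv0$ is not written in \cite{AS}, but it is
necessary, because in that case $\|\nabla u(t)\|_\infty\to0$ as $t\to0$.

(b) Theorem~\ref{main} also contains \cite[Theorem~1.2]{AS} and answers the
question in \cite[Remark~1.3(a)]{AS}. As in \cite{AS}, it suffices to assume
\eqref{mono} near $\partial\Omega\times\{T\}$; see Remark~\ref{remlocal}.

(c) We neither use nor reprove \eqref{gradAS}. The result of \cite{AS} on
solutions that are not monotone in time is a separate matter and is not
discussed here.
\end{remark}

\subsection{Outline of the proof}
We keep the general scheme of \cite{GH,AS}, which descends from Friedman and
McLeod \cite{FM}. One bounds $u_t$ from below by a subsolution of the linearized
equation, and takes normal derivatives to get a differential inequality on
$\partial\Omega$.

In \cite{AS} the subsolution is $u^{p-1}d^{2-p}(1+d^\kappa)$. Its verification
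takes a case analysis in three regions and requires both $p\le3$ and
\eqref{gradAS}. The proof of \eqref{gradAS} rests in turn on bounds for
tangential derivatives, weighted $L^q$ estimates of third derivatives and
fractional interpolation. We replace all of this by two steps, built on the
singular solution $U$ of $-U''=(U')^p$ with $U(0)=0$ and $U'(0^+)=\infty$.

First, we bound the gradient in terms of $u$ rather than $d$. Up to an additive
constant, $|\nabla u|$ is at most the slope of $U$ at the same height. That slope
is infinite at height zero, so the shape of $\partial\Omega$ plays no role.
Integration then gives $u\le U(d)+Md$. Gradient bounds of this form originate in
Modica's work on semilinear elliptic equations \cite{Mo}; see \cite{BG} for
parabolic versions. Cabr\'e and Terra \cite[Section~4]{CT} used Modica's bound in
the same way, to compare a solution with a one-dimensional profile of a distance
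function.

Second, we use the familiar fact that, for a convex Hamiltonian, $u-w$ is a
subsolution of the linearized equation whenever $w$ is a supersolution of the
nonlinear one. We take $w_a=U(d+a)-U(a)-d$, a barrier of a classical type
(cf.~\cite{LL}), and show that
$$u-w_a\le K\,U(a)\,u_t\quad\text{near }\partial\Omega$$
along a dyadic sequence $a\to0$, with $K$ independent of $a$. This is an
induction: the bound $u\le U(d)+Md$ allows us to halve $a$ at the cost of a factor
very close to $1$. Choosing $U'(a)$ comparable to the normal derivative $u_\nu$
yields $\partial_tu_\nu\ge c\,u_\nu^{p-1}$.

Section~\ref{secprelim} collects standard facts. The first step is carried out in
Section~\ref{secgrad} and the second in Section~\ref{secrate}, which also
contains a proof of the known lower bound.

\section{Notation and preliminaries}\label{secprelim}

From now on \eqref{hyp} holds and $T<\infty$. We put $t_0=T/2$. The letters $c,C$
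stand for positive constants, which may depend on the solution. Let
$d=\dist(\cdot,\partial\Omega)$ and $\Omega_r=\{x\in\Omega:d(x)<r\}$, and let
$\nu$ be the inward unit normal. Fix $\delta>0$ such that
$d\in C^2(\overline{\Omega_\delta})$. On this set $|\nabla d|=1$ and
$|\Delta d|\le L$ for some constant $L$.

Define
$$\sigma=\frac{p-2}{p-1},\qquad U(s)=\frac{((p-1)s)^\sigma}{p-2},\qquad
\varphi(s)=\bigl((p-2)s\bigr)^{-\frac1{p-2}}.$$
For $s>0$ we have
\begin{gather}
U'(s)=\bigl((p-1)s\bigr)^{-\frac1{p-1}}=\varphi(U(s)),\qquad U''=-(U')^p,
\label{U}\\
\varphi'=-\varphi^{p-1},\qquad\varphi''=(p-1)\varphi^{2p-3}.\label{phi}
\end{gather}

By the local theory, $u$ and $\nabla u$ are continuous on
$\overline\Omega\times[0,T)$, and $u\in C^{2,1}(\overline\Omega\times(0,T))$.
Since $u$ is not the zero solution, the weak and strong maximum principles give
\begin{equation}\label{ubound}
0<u\le A:=\|u_0\|_\infty+T\|h\|_\infty\quad\text{in }\Omega\times(0,T).
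\end{equation}
Regularity theory serves only to differentiate the equation. Schauder estimates
for difference quotients in time give
$u_t\in C^{2,1}(\overline\Omega\times(0,T))$. For a constant unit vector $e$,
interior regularity for the heat equation gives
$u_e:=e\cdot\nabla u\in W^{2,1}_{2,\rm loc}$. The linearized operator
$$\cP z=z_t-\Delta z-B\cdot\nabla z,\qquad B=p|\nabla u|^{p-2}\nabla u,$$
then satisfies
\begin{equation}\label{P}
\cP u_t=0,\qquad\cP u_e=h_e,\qquad\cP u=h-(p-1)|\nabla u|^p.
\end{equation}

We use the weak maximum principle in the following form. \emph{Let
$\omega\subset\Omega$ be open and $Q=\omega\times(t',t'')$, with $0\le t'<t''<T$.
If $z\in C(\overline Q)\cap W^{2,1}_{2,\rm loc}(Q)$ is nonpositive on the
parabolic boundary of $Q$, and $\cP z\le0$ a.e.\ in $\{z>0\}$, then $z\le0$ in
$Q$.} As $B$ is bounded in $Q$, this follows by testing with $(z-\eps)_+$ and
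applying Gronwall's lemma.

The next lemma is well known (cf.~\cite[Proposition~2.3]{SZ}).

\begin{lemma}\label{lemm}
Assume \eqref{mono}. Then $u_t>0$ in $\Omega\times(0,T)$, and $u_\nu$ is
nonnegative and nondecreasing in time on $\partial\Omega$. Moreover, the function
$m(t)=\max_{\partial\Omega}u_\nu(\cdot,t)$ satisfies
\begin{equation}\label{m}
\|\nabla u(s)\|_\infty\le m(t)+C_*,\qquad 0\le s\le t<T,
\end{equation}
where $C_*=\|\nabla u_0\|_\infty+T\|\nabla h\|_\infty$.
\end{lemma}

\begin{proof}
If $u_t$ vanished at an interior point at some time $t_1$, then
$u_t(\cdot,t_1)\equiv0$ by the strong maximum principle. The weak one would give
$u_t\equiv0$ for $t\ge t_1$, which contradicts $T<\infty$. The claims on $u_\nu$
hold because $u$ and $u_t$ are nonnegative and vanish on $\partial\Omega$. In
particular $|\nabla u|=u_\nu\le m(t)$ on $\partial\Omega\times[0,t]$. To get
\eqref{m}, apply the maximum principle in $\Omega\times(0,t)$ to
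$u_e(x,s)-m(t)-\|\nabla u_0\|_\infty-s\|\nabla h\|_\infty$.
\end{proof}

\section{A sharp gradient estimate}\label{secgrad}

Monotonicity in time is not needed in this section.

\begin{theorem}\label{thmgrad}
There is a constant $M>0$ such that, in $\Omega\times(0,T)$,
\begin{equation}\label{grad}
|\nabla u|\le\varphi(u)+M
\end{equation}
and
\begin{equation}\label{height}
u\le U(d)+Md.
\end{equation}
\end{theorem}

\begin{proof}
Take $M\ge\sup_{t\le t_0}\|\nabla u(t)\|_\infty$ and, for a unit vector $e$, set
$$J=u_e-\varphi(u)-M.$$
Then $J\le0$ for $t\le t_0$. Write $G=|\nabla u|$ and $\varphi=\varphi(u)$. By
\eqref{phi} and \eqref{P},
$$\cP J=h_e-\varphi'\,\cP u+\varphi''G^2
=h_e-\varphi^{p-1}\Bigl[(p-1)\bigl(G^p-G^2\varphi^{p-2}\bigr)-h\Bigr].$$
Where $J>0$ we have $G\ge\varphi+M$, so Young's inequality gives
$$G^p-G^2\varphi^{p-2}\ge\frac{p-2}p\,(G^p-\varphi^p)\ge\frac{p-2}p\,M^p.$$
Also $\varphi\ge\varphi(A)>0$ by \eqref{ubound}. Hence $\cP J\le0$ a.e.\ in
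$\{J>0\}$ if $M$ is large enough, independently of $e$.

Let $t_1\in(t_0,T)$. Since $\nabla u$ is bounded for $t\le t_1$ and
$\varphi(0^+)=\infty$, we have $J\to-\infty$ as $d\to0$, uniformly for
$t\in[t_0,t_1]$. The maximum principle in $\{d>\eps\}\times(t_0,t_1)$, for all
small $\eps$, gives $J\le0$. This proves \eqref{grad}.

Next let $x\in\Omega$, and write $x=\bar x+d(x)e$ with $\bar x\in\partial\Omega$
and $|e|=1$. Put $y(s)=u(\bar x+se,t)$ for $0\le s\le d(x)$. The function
$y(s)-U(s)-Ms$ vanishes at $s=0$. Wherever it is positive we have $y>U$, and
therefore
$$y'\le\varphi(y)+M\le\varphi(U)+M=U'+M.$$
So it cannot become positive, and \eqref{height} follows.
\end{proof}

\section{The blow-up rate: proof of Theorem~\ref{main}}\label{secrate}

In this section we assume \eqref{mono}.

\subsection{Auxiliary functions}
We first check that $u_t$ does not degenerate inside $\Omega$ as $t\to T$.

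\begin{lemma}\label{lemint}
For each compact set $\Sigma\subset\Omega$, we have
$\inf_{\Sigma\times[t_0,T)}u_t>0$.
\end{lemma}

\begin{proof}
Consider a closed ball $\{|x-x_0|\le r\}\subset\Omega$. For $t\ge t_0$ we have
$u\ge u(\cdot,t_0)\ge c$ on this ball, so $B$ is bounded there by \eqref{grad}.
With $g=r^2-|x-x_0|^2$ and $k$ large, we get
$$\cP(g^2)=-8r^2+(8+4n-2B\cdot\nabla g)\,g\le-8r^2+Cg\le kg^2.$$
Thus $\cP(e^{-kt}g^2)\le0$. Since $u_t(\cdot,t_0)>0$, the maximum principle gives
$u_t\ge c\,e^{-kt}g^2$ on the ball for $t_0\le t<T$. It remains to cover $\Sigma$
by finitely many of the sets $\{|x-x_0|<r/2\}$.
\end{proof}

Let $\theta=(p-1)/p$, and note that $\theta>\sigma$. For $a>0$ define
$$w_a=U(d+a)-U(a)-d,\qquad Z_a=\frac{u-w_a}{U(a)},\qquad
Q_a=\Omega_{a^\theta}\times[t_0,T).$$

\begin{lemma}\label{lemcomp}
The following holds for all sufficiently small $a>0$. If $K\ge0$ and
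$Z_a\le Ku_t$ on $\{d=a^\theta\}\times[t_0,T)$, then $Z_a\le Ku_t$ in $Q_a$.
\end{lemma}

\begin{proof}
Put $q=U'(d+a)$. In $\Omega_{a^\theta}$ we have $q\ge U'(a^\theta+a)$, which
tends to infinity as $a\to0$. By \eqref{U} and $p>2$, for small $a$,
\begin{align*}
-\Delta w_a-|\nabla w_a|^p-h&=q^p-(q-1)\Delta d-(q-1)^p-h\\
&\ge q^{p-1}-Lq-\|h\|_\infty\ge0.
\end{align*}
The convexity of $\xi\mapsto|\xi|^p$ now gives
$$\cP(u-w_a)\le|\nabla u|^p+B\cdot(\nabla w_a-\nabla u)-|\nabla w_a|^p\le0
\quad\text{in }Q_a.$$
Since $U$ is concave, we also have, for small $a$,
$$w_a\ge(q-1)d\ge\|\nabla u(t_0)\|_\infty\,d\ge u(\cdot,t_0)
\quad\text{in }\Omega_{a^\theta}.$$
Hence $Z_a-Ku_t$ is a subsolution which is nonpositive at $t=t_0$ and vanishes on
$\partial\Omega$. The maximum principle concludes the proof.
\end{proof}

The key point is that one constant $K$ serves for arbitrarily small $a$.

\begin{proposition}\label{propkey}
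There exist $a_0,K>0$ such that, with $a_j=2^{-j}a_0$,
\begin{equation}\label{key}
Z_{a_j}\le Ku_t\quad\text{in }Q_{a_j},\qquad j=0,1,2,\dots
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{height}, the function $D=U(d)+Md-u$ is nonnegative. For $b>0$,
$$Z_b=1-\frac D{U(b)}+R_b,\qquad R_b=\frac{(M+1)d+U(d)-U(d+b)}{U(b)}.$$
Consider a point where $d=a^\theta$, and let $b\in\{a,2a\}$. Then
$$0\le U(d+b)-U(d)\le bU'(d)\le Ca^{1-1/p}=Ca^\theta,$$
so $|R_b|\le\eps:=C_0a^{\theta-\sigma}$, where $C_0$ depends only on $p$ and $M$.
Choose $a_0$ so small that, for all $a\le a_0$, Lemma~\ref{lemcomp} applies and
$$1<\lambda(a):=\frac{1+\eps}{1-\eps}\le2^\sigma.$$
Using $U(2a)=2^\sigma U(a)$ and $D\ge0$, we obtain on $\{d=a^\theta\}$
\begin{equation}\label{halve}
Z_a\le1+\eps-\frac{2^\sigma D}{U(2a)}
\le\lambda(a)\Bigl(1-\eps-\frac D{U(2a)}\Bigr)\le\lambda(a)\,Z_{2a}.
\end{equation}

The function $Z_{a_0}$ is bounded, so Lemmas~\ref{lemint} and \ref{lemcomp}
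provide $K_0>0$ with $Z_{a_0}\le K_0u_t$ in $Q_{a_0}$. Suppose that
$Z_{a_j}\le K_ju_t$ in $Q_{a_j}$. This set contains
$\{d=a_{j+1}^\theta\}\times[t_0,T)$. By \eqref{halve} and Lemma~\ref{lemcomp},
$$Z_{a_{j+1}}\le K_{j+1}u_t\quad\text{in }Q_{a_{j+1}},\qquad
K_{j+1}:=\lambda(a_{j+1})K_j.$$
Since $\sum_ja_j^{\theta-\sigma}<\infty$, the product
$K=K_0\prod_{j\ge1}\lambda(a_j)$ is finite, and \eqref{key} follows.
\end{proof}

\subsection{Proof of the upper estimate}
Set $q_j=U'(a_j)$. By \eqref{U}, the sequence $q_j$ increases to infinity,
$q_{j+1}\le2q_j$, and $U(a_j)=q_j^{2-p}/(p-2)$. Both sides of \eqref{key} vanish
on $\partial\Omega$. Comparing their normal derivatives, we find for every $j$
$$u_\nu-q_j+1\le\frac K{p-2}\,q_j^{2-p}\,\partial_tu_\nu
\quad\text{on }\partial\Omega\times[t_0,T).$$
At a point where $u_\nu\ge2q_0$, choose $j$ with $2q_j\le u_\nu\le4q_j$. This
gives
\begin{equation}\label{ode}
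\partial_tu_\nu\ge\frac{p-2}K\,q_j^{p-1}\ge c\,u_\nu^{p-1}.
\end{equation}
Let $x\in\partial\Omega$ and $t\ge t_0$ satisfy $u_\nu(x,t)\ge2q_0$. As
$u_\nu(x,\cdot)$ is nondecreasing, \eqref{ode} holds at $x$ throughout $[t,T)$.
Integrating it, we get $u_\nu(x,t)^{2-p}\ge c\,(T-t)$. Therefore
$$m(t)\le\max\bigl\{2q_0,\ C(T-t)^{-1/(p-2)}\bigr\},\qquad t_0\le t<T.$$
Together with \eqref{m}, this proves the upper bound in \eqref{rate}. \qed

\subsection{Proof of the lower estimate}
As in \cite{GH,PS}, we derive the inequality opposite to \eqref{ode} from the
boundedness of $u_t$. Here the usual exponential barrier is enough.

Let $\mu(t)=m(t)+C_*+1$. Fix $t_1\in(t_0,T)$ and set
$$\Lambda=p\,\mu(t_1)^{p-1}+L,\qquad\psi=1-e^{-\Lambda d}.$$
By \eqref{m},
$$\cP\psi=\Lambda e^{-\Lambda d}\bigl(\Lambda-\Delta d-B\cdot\nabla d\bigr)\ge0
\quad\text{in }\Omega_\delta\times(t_0,t_1).$$
We have $u_t(\cdot,t_0)\le Cd$, and the maximum principle gives
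$u_t\le\|u_t(t_0)\|_\infty$ for $t\ge t_0$. Moreover
$\psi\ge1-e^{-d}\ge e^{-\delta}d$ on $\overline{\Omega_\delta}$. So $u_t\le C\psi$
on the parabolic boundary of $\Omega_\delta\times(t_0,t_1)$, and hence inside,
with $C$ independent of $t_1$. Taking normal derivatives, we get
$$\partial_tu_\nu(\cdot,t_1)\le C\Lambda\le C\mu(t_1)^{p-1}
\quad\text{on }\partial\Omega.$$
Thus the locally Lipschitz function $\mu$ satisfies $\mu'\le C\mu^{p-1}$ a.e.\ in
$(t_0,T)$. Since $\mu(t)\to\infty$ as $t\to T$, integration gives
$\mu(t)^{2-p}\le C(T-t)$.

For $t$ close to $T$ we have $\|\nabla u(t)\|_\infty\ge m(t)\ge\mu(t)/2$, which
proves the lower bound in \eqref{rate} for such $t$. It extends to the remaining
times because $\|\nabla u(t)\|_\infty$ is continuous on $[0,T)$, positive on
$(0,T)$, and positive at $t=0$ unless $u_0\equiv0$. The proof of
Theorem~\ref{main} is complete. \qed

\begin{remark}\label{remlocal}
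Suppose only that $u_t\ge0$ in $\Omega_\eta\times(T-\eta,T)$ for some small
$\eta>0$. Theorem~\ref{thmgrad} is unaffected. By the strong maximum principle, we
can choose $t_0\in(T-\eta,T)$, in place of $T/2$, so that on each of the finitely
many components of $\Omega_\eta$ either $u_t\equiv0$ for $t\ge t_0$, or $u_t>0$
for $t\ge t_0$. On components of the first kind $u_\nu$ does not depend on $t$. On
the others, the proof of \eqref{ode} applies once $a_0^\theta<\eta$. Inequality
\eqref{m} holds for $t_0\le s\le t$, with $u(\cdot,t_0)$ in place of $u_0$, and
the rest of the argument is unchanged. So the conclusion of Theorem~\ref{main}
persists.
\end{remark}

\end{document}
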